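\documentclass[a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mU}{\mathcal{U}}

\title{An elementary characterization of Grothendieck ideals of $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hru\v s\'ak, Rinc\'on-Villamizar, S\'aenz and Uzc\'ategui Aylwin characterized, by means of finitely additive measures, the ideals $\mI$ on $\omega$ for which $c_{0,\mI}$ is a Grothendieck space. We give a short, self-contained proof of their theorem. It uses no countably additive measures and no criterion for weak compactness: the required disjoint sets come from the parallelogram law, applied to an ultrafilter limit of variations. We also show that in one of the equivalent conditions the measures have to be taken non-negative.
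\end{abstract}

\maketitle

Let $\mI$ be a proper ideal on $\omega$ containing the finite sets. It determines the closed ideal
$$c_{0,\mI}=\big\{x\in\ell_\infty:\{i:\abs{x(i)}\ge\epsilon\}\in\mI\text{ for every }\epsilon>0\big\}$$
of the real Banach lattice $\ell_\infty$. Gonz\'alez and Kania \cite{GK} asked which of these spaces have the Grothendieck property. The main theorem of Hru\v s\'ak, Rinc\'on-Villamizar, S\'aenz and Uzc\'ategui Aylwin \cite[Theorem 2.2]{HRSU} gives an answer. The property fails exactly when some sequence of finitely additive probabilities, carried by pairwise disjoint members of $\mI$, tends to zero on each member of $\mI$. This note gives a simpler proof of that result, stated in full as Theorem \ref{main}.

The proof in \cite{HRSU} represents $c_{0,\mI}$ as a $C(K)$ space and its functionals as Radon measures. Disjoint sets are supplied by Grothendieck's criterion for weak compactness \cite[Th\'eor\`eme 2]{Gro}, whose usual proof rests on the Radon--Nikodym theorem and on the Dunford--Pettis description of the weakly compact subsets of $L_1$; see \cite[Chapter 5]{AK}. Positivity is then obtained from Hahn decompositions and regularity on $\beta\omega$.

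The closest earlier result is due to K\"uhn \cite{Kuhn}; see also \cite[Theorem 5.3.13]{MN} and \cite[Theorem 4.2]{PS}. It says that a Banach lattice with the $\sigma$-interpolation property is Grothendieck if and only if its dual has order continuous norm and every disjoint weak$^*$ null sequence of positive functionals is weakly null. This applies to $c_{0,\mI}$ and already contains the hard part of the characterization. An analogous characterization of the Nikodym property is due to Sobota and \.Zuchowski \cite[Theorem C]{SZ}.

We use none of these results, nor the Grothendieck property of $\ell_\infty$, which comes out as a corollary. From Banach space theory we need only the Hahn--Banach theorem, the uniform boundedness principle and Goldstine's theorem. The main simplification is to test sets against one measure $\lambda$, an ultrafilter limit of the variations $\abs{\mu_n}$ of the given sequence. The parallelogram law produces sets that are small for $\lambda$ but large for some $\abs{\mu_n}$. Since a set that is small for $\lambda$ is small for infinitely many $\abs{\mu_n}$, each new set can be made disjoint from the previous ones by just removing them.

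\section{Preliminaries}

\begin{defi}
A Banach space $X$ has the \emph{Grothendieck property} if the weak$^*$ null sequences of $X^*$ are weakly null. In that case $X$ is called a \emph{Grothendieck space}.
\end{defi}

We write $B_X$ for the closed unit ball of $X$. Goldstine's theorem states that $B_X$ is weak$^*$ dense in $B_{X^{**}}$. Throughout, $\mU$ is a fixed free ultrafilter on $\omega$.

A \emph{measure} is a bounded finitely additive function $\mu:\mathcal P(\omega)\to\mathbb R$. Finitely valued sequences are dense in $\ell_\infty$, so the formula $\mu(\chi_A)=\mu(A)$ identifies measures with elements of $\ell_\infty^*$. The \emph{variation}
$$\abs{\mu}(A)=\sup\{\mu(B)-\mu(A\setminus B):B\subseteq A\}$$
is a non-negative measure with $\abs\mu(\omega)=\norm\mu$ and $\abs{\mu(x)}\le\abs\mu(\abs x)$ for $x\in\ell_\infty$. Directly from its definition,
\begin{equation}\tag{$*$}\label{var}
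\text{if }\abs\mu(A)>2\delta,\text{ then }\abs{\mu(B)}>\delta\text{ for some }B\subseteq A.
\end{equation}

We need two classical lemmas, and we prove both. The first is the familiar Hilbert space argument with vectors of almost minimal norm, used for instance in \cite[Section 2.1]{BSV}.

\begin{lemma}\label{convex}
Let $\lambda$ be a non-negative measure and let $C_0\supseteq C_1\supseteq\cdots$ be non-empty convex subsets of $B_{\ell_\infty}$. There are $x_k\in C_k$ such that
$$\lim_{k\to\infty}\ \sup_{n\ge k}\lambda\big((x_n-x_k)^2\big)=0.$$
\end{lemma}

\begin{proof}
The numbers $d_k=\inf\{\lambda(x^2):x\in C_k\}$ increase to some $d\le\lambda(\omega)$. Choose $x_k\in C_k$ with $\lambda(x_k^2)<d+2^{-k}$. If $n\ge k$, then $(x_n+x_k)/2\in C_k$, so
\[
\lambda\big((x_n-x_k)^2\big)=2\lambda(x_n^2)+2\lambda(x_k^2)-\lambda\big((x_n+x_k)^2\big)\le 4(d+2^{-k})-4d_k.\qedhere
\]
\end{proof}

The second is a weak form of Phillips' lemma \cite{Phi}, with the usual sliding hump proof.

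\begin{lemma}\label{hump}
Let $(A_n)_{n\in\omega}$ be pairwise disjoint subsets of $I\subseteq\omega$, and let $(\mu_n)_{n\in\omega}$ be measures such that $\mu_n(A)\to0$ for every $A\subseteq I$. Then $\abs{\mu_n}(A_n)\to0$.
\end{lemma}

\begin{proof}
Suppose not. Passing to a subsequence and shrinking the sets by \eqref{var}, we may assume that $\abs{\mu_n(A_n)}>3\delta$ for all $n$, where $\delta>0$. Put $M_0=\omega$. Given $n_0,\dots,n_{j-1}$ and an infinite set $M_j$, use the hypothesis to choose $n_j\in M_j$ with
$$\abs{\mu_{n_j}(A_{n_0}\cup\dots\cup A_{n_{j-1}})}<\delta.$$
Split $\{n\in M_j:n>n_j\}$ into infinitely many infinite sets. As $\abs{\mu_{n_j}}$ is finite, one of them, which we call $M_{j+1}$, satisfies
$$\abs{\mu_{n_j}}\Big(\bigcup_{n\in M_{j+1}}A_n\Big)<\delta.$$
Let $A=\bigcup_jA_{n_j}\subseteq I$. Since $n_i\in M_{j+1}$ for $i>j$, we get $\abs{\mu_{n_j}(A)}>3\delta-\delta-\delta=\delta$ for every $j$, a contradiction.
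\end{proof}

\section{Grothendieck ideals}

The following notion comes from \cite{HRSU}.

\begin{defi}\label{pair}
Sets $(I_n)_{n\in\omega}$ in $\mI$ and measures $(\mu_n)_{n\in\omega}$ of norm at most $1$ form an \emph{anti-Grothendieck pair} if $\mu_n(I)\to0$ for every $I\in\mI$, and there is $\epsilon>0$ such that $\abs{\mu_n(I_n)}>\epsilon$ for every $n$.
\end{defi}

\begin{theorem}[{\cite[Theorem 2.2]{HRSU}}]\label{main}
For every ideal $\mI$, the statements below are equivalent.
\begin{enumerate}
\item $c_{0,\mI}$ is not a Grothendieck space.
\item There is an anti-Grothendieck pair whose measures are non-negative.
\item There is an anti-Grothendieck pair whose sets are pairwise disjoint.
\item There is an anti-Grothendieck pair whose sets are pairwise disjoint and whose measures are non-negative, with $\mu_n(I_n)=\mu_n(\omega)=1$ for every $n$.
\item There are non-negative measures $\mu_n$ of norm at most $1$, sets $I_n\in\mI$ and a bounded real sequence $(a_n)_{n\in\omega}$ such that $\mu_n(I)\to0$ for every $I\in\mI$ and $a_n\mu_n(I_n)=1$ for every $n$.
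\end{enumerate}
\end{theorem}

The wording differs from that of \cite{HRSU} in two places. There, the pair in (4) is said to be witnessed by $\epsilon=1$; for normalized measures this has to mean $\mu_n(I_n)=1$. Also, non-negativity is not mentioned in (2), although it is used in passing from (2) to (5). Example \ref{signed} shows that the theorem is false without it. In (3) we allow signed measures. The version in which all measures are non-negative follows as well, since (4) gives a non-negative pair as in (3).

\begin{proof}
Write $X=c_{0,\mI}$.

\smallskip

$(1)\to(3)$. Let $(f_n)_{n\in\omega}$ be weak$^*$ null in $X^*$, hence bounded, but not weakly null. After scaling and passing to a subsequence, $\norm{f_n}\le1$ and there are $\Phi\in B_{X^{**}}$ and $\epsilon>0$ with $\Phi(f_n)>8\epsilon$ for all $n$. Extend each $f_n$ to a measure $\mu_n$ of norm at most $1$. Then $\mu_n(I)\to0$ for every $I\in\mI$. Define a non-negative measure $\lambda$ and decreasing convex sets $C_k$ by
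$$\lambda(A)=\lim_{n\to\mU}\abs{\mu_n}(A),\qquad C_k=\{x\in B_X:\mu_n(x)>8\epsilon\text{ for all }n\le k\}.$$
Each $C_k$ is non-empty by Goldstine's theorem. Take $x_k\in C_k$ as in Lemma \ref{convex}, and let
$$A_{k,n}=\{i\in\omega:\abs{x_n(i)-x_k(i)}\ge\epsilon\}.$$
These sets belong to $\mI$, because $x_n-x_k\in X$. Since $\epsilon^2\chi_{A_{k,n}}\le(x_n-x_k)^2$, we also have $\sup_{n\ge k}\lambda(A_{k,n})\to0$ as $k\to\infty$.

\smallskip

\textbf{Claim.} If $\lambda(J)<\epsilon$, then for infinitely many $n$ there is $I\in\mI$, disjoint from $J$, such that $\lambda(J\cup I)<\epsilon$ and $\abs{\mu_n(I)}>\epsilon$.

\smallskip

Fix $k$ such that $\lambda(J\cup A_{k,n})<\epsilon$ for all $n\ge k$. By the definition of $\lambda$, infinitely many $n\ge k$ satisfy $\abs{\mu_n}(J)<\epsilon$. All but finitely many of them also satisfy $\mu_n(x_k)<\epsilon$, as $(f_n)_{n\in\omega}$ is weak$^*$ null. For such $n$, the pointwise bound $\abs{x_n-x_k}\le\epsilon+2\chi_J+2\chi_{A_{k,n}\setminus J}$ gives
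$$7\epsilon<\mu_n(x_n-x_k)\le3\epsilon+2\abs{\mu_n}(A_{k,n}\setminus J).$$
Thus $\abs{\mu_n}(A_{k,n}\setminus J)>2\epsilon$, and \eqref{var} provides $I\subseteq A_{k,n}\setminus J$ with $\abs{\mu_n(I)}>\epsilon$. The claim is proved.

Apply the claim repeatedly, with $J=\bigcup_{i<j}I_i$ at step $j$, starting from $J=\varnothing$. We obtain $n_0<n_1<\cdots$ and pairwise disjoint $I_j\in\mI$ with $\abs{\mu_{n_j}(I_j)}>\epsilon$, as required.

\smallskip

$(3)\to(4)$. Given a pair as in (3), we have $\abs{\mu_n}(I_n)>\epsilon$, so we may define
$$\nu_n(A)=\frac{\abs{\mu_n}(A\cap I_n)}{\abs{\mu_n}(I_n)}.$$
These measures are non-negative and $\nu_n(I_n)=\nu_n(\omega)=1$. If $I\in\mI$, then all subsets of $I$ are in $\mI$, so Lemma \ref{hump} applies to the sets $I\cap I_n$ and gives $\nu_n(I)\to0$.

\smallskip

$(4)\to(5)$. Take $a_n=1$.

\smallskip

$(5)\to(2)$. If $\abs{a_n}<c$ for all $n$, then $\mu_n(I_n)>1/c$ for all $n$.

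\smallskip

$(2)\to(1)$. Let $f_n$ be the restriction of $\mu_n$ to $X$. Every $x\in X$ is a uniform limit of finitely valued sequences with support in $\mI$, so the span of $\{\chi_I:I\in\mI\}$ is dense in $X$. Hence the bounded sequence $(f_n)_{n\in\omega}$ is weak$^*$ null. On the other hand,
$$\Phi(f)=\lim_{k\to\mU}f(\chi_{I_0\cup\dots\cup I_k})$$
defines an element of $X^{**}$, and non-negativity gives $\Phi(f_n)\ge\mu_n(I_n)>\epsilon$ for all $n$. So $(f_n)_{n\in\omega}$ is not weakly null.
\end{proof}

The implication $(1)\to(3)$ is the case of Grothendieck's criterion that the theorem requires, and its direct proof is the main contribution of this note. The opening use of Goldstine's theorem is standard; compare \cite[Lemma 4.1]{PS}. Hilbertian seminorms are also a known tool in the study of weak compactness; see \cite{Jar}, and \cite{LLWZ}, where one is introduced after Grothendieck's criterion has been applied.

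Lemma \ref{hump} supplies a step that the argument of \cite{HRSU} needs too. There the measures are restricted to disjoint sets $J_n\subseteq I_n$, and $\mu_n(I\cap J_n)$ is identified, up to sign, with $\mu_n(I\cap\bigcup_mJ_m)$. This leaves out the mass that $\mu_n$ gives to $I\cap\bigcup_{m\neq n}J_m$.

Grothendieck's theorem on $\ell_\infty$ \cite[Th\'eor\`eme 9]{Gro} is now immediate.

\begin{corollary}\label{maximal}
If $\mI$ is a maximal ideal, then $c_{0,\mI}$ is a Grothendieck space. Consequently, so is $\ell_\infty$.
\end{corollary}

\begin{proof}
Given a pair as in (4), one of the disjoint sets $\bigcup_nI_{2n}$ and $\bigcup_nI_{2n+1}$ belongs to $\mI$. It has $\mu_n$-measure $1$ for infinitely many $n$, which is impossible. Finally, $\ell_\infty=c_{0,\mI}\oplus\mathbb R\chi_\omega$.
\end{proof}

We finish by checking, with the standard Rademacher sequence, that signed measures cannot be allowed in (2).

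\begin{example}\label{signed}
Let $\mI$ be a maximal ideal and pick an infinite set $\{m_0<m_1<\cdots\}$ in $\mI$. Let $r_n\in\ell_\infty$ vanish off this set, with $r_n(m_j)=(-1)^{\lfloor j/2^n\rfloor}$. For $x\in\ell_\infty$ put
$$\lambda(x)=\lim_{k\to\mU}2^{-k}\sum_{j<2^k}x(m_j),\qquad\mu_n(x)=\lambda(r_nx).$$
Then $\norm{\mu_n}\le1$. The $r_n$ are orthonormal for the semi-inner product $\lambda(xy)$, so Bessel's inequality gives $\sum_n\mu_n(A)^2\le1$, and hence $\mu_n(A)\to0$, for every $A\subseteq\omega$. The sets $I_n=\{i:r_n(i)=1\}$ belong to $\mI$ and $\mu_n(I_n)=1/2$. Thus $\mI$ has an anti-Grothendieck pair of signed measures, although $c_{0,\mI}$ is a Grothendieck space by Corollary \ref{maximal}.
\end{example}

\end{document}
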